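\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\als}{\alpha_{\rm s}}
\newcommand{\nn}{\nonumber}
\newcommand{\gus}{\gamma_{\rm us}}

\title{Next-to-next-to-leading-log running in S-wave heavy-quarkonium
creation and annihilation: the complete $O(\als^4\ln^2\als)$ term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Within potential NRQCD, we derive a four-dimensional renormalization-group
equation for the S-wave heavy-quarkonium currents with
next-to-next-to-leading-log (NNLL) accuracy. Combining it with the two-loop
quarkonium Hamiltonian, we obtain the complete $O(\als^4\ln^2\als)$ correction
to the leptonic and two-photon widths of all S-wave states. This is the first
term of the NNLL series that was not known in full. In QCD, the higher terms
depend on one function that remains partly unknown. For positronium we obtain
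the whole NNLL series, including the $O(\al^4\ln^2\al)$, $O(\al^5\ln^3\al)$ and
$O(\al^6\ln^4\al)$ corrections to the decay rates.
\end{abstract}

{\small PACS numbers: 12.38.Cy, 12.38.Bx, 11.10.St, 36.10.Dr}
\bigskip

A heavy quark and antiquark are created or annihilated at distances of order
$1/m$. They are bound by the exchange of momenta of order $mv$, and they emit
and reabsorb gluons with energies of order $mv^2$. In a Coulombic state
$v\sim\als$, so the ratios of these hard, soft and ultrasoft scales appear in
the rates as powers of $\ln\als$. In the logarithm of an S-wave rate, the terms
$\als^{j+1}\ln^j\als$ form the next-to-leading-log (NLL) series and the terms
$\als^{j+2}\ln^j\als$ form the NNLL series. Our aim is the term $j=2$ of the
second series in QCD, and all of its terms in QED.

We use potential NRQCD (pNRQCD) \cite{pNRQCD} and assume
$\Lambda_{\rm QCD}\ll m\als^2$. The pair is a color singlet, the two
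quarks have the same pole mass $m$, and there are $n_l$ massless flavors.

The NLL series was summed in pNRQCD in Ref.~\cite{Pineda}, using the
correlation of scales introduced in Ref.~\cite{LMR} (see Ref.~\cite{vNRQCD}
for the vNRQCD calculation). At NNLL order, the term $\als^3\ln\als$ was found
in Refs.~\cite{KPSS,Hoang}, and the whole third order is now available
\cite{N3LO}. Several parts of the higher terms are known: the ratio of the
spin-one and spin-zero rates \cite{PPSS}, the three-loop vertex divergences
\cite{Hoang}, and the NLL ultrasoft running of the potentials
\cite{HS,Pineda11}. The obstacle has been the NLL running of the
spin-independent delta potential. Most of it was computed in Ref.~\cite{AMP},
but a two-loop soft contribution was left open. The resummed predictions
\cite{HS13} therefore omit terms that begin at $O(\als^4\ln^2\als)$, and we
know of no complete result at that order.

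The missing two-loop logarithm is contained in the Hamiltonian of Mishima,
Sumino and Takaura \cite{MST} (see Refs.~\cite{GMS,SU} for related two-loop
matching calculations). It cannot simply be added to the existing anomalous
dimensions, which use other operator bases and subtractions. We will instead
derive the running of the current from the beginning, in the basis of
Ref.~\cite{MST}. The method is to reduce the relativistic corrections to a
$1/r^2$ potential with a running coefficient. At fixed coupling this reduction
is familiar from the second-order calculations \cite{HT}. We extend it to
running potentials and to the ultrasoft self-energy.

Let us first collect the ingredients. We write $\al=\als$, $a=\al/(4\pi)$ and
$S=s(s+1)$, where $s$ is the spin of the pair. We set $T_F=1/2$, so that
\begin{equation}
\beta_0=\tfrac{11}{3}C_A-\tfrac23 n_l,\quad
\beta_1=\tfrac{34}{3}C_A^2-\left(\tfrac{10}{3}C_A+2C_F\right)n_l,\quad
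a_1=\tfrac{31}{9}C_A-\tfrac{10}{9}n_l .
\end{equation}
The singlet Hamiltonian is ${\bf p}^2/m-{\bf p}^4/(4m^3)+V$. In the on-shell
basis, with $k=|{\bf p}-{\bf p}'|$,
\begin{equation}
\label{V}
\tilde V=-\frac{4\pi C_F\al_V}{k^2}-\frac{\pi^2C_FD_k}{mk}
-\frac{2\pi C_FD_p}{m^2}\,\frac{{\bf p}^2+{\bf p}'^2}{k^2}
+\frac{\pi C_FD_\delta}{m^2}.
\end{equation}
The spin-orbit and tensor potentials do not affect S waves at first order.
Let $h_0={\bf p}^2/m+V_0$ with $V_0=-C_F\al_V/r$. Let $\Delta=C_A\al_V/(2r)$ be
the difference between the octet and singlet static potentials, and let
$X=h_0+\Delta-E$. The ultrasoft self-energy, renormalized at the scale
$\lambda$, is \cite{Pineda11,BGSV}
\begin{gather}
\label{Sigma}
\Sigma=C_F\,r^iX^3\left[f(X,\lambda)
+\tfrac83\left(\tfrac56-\ln2\right)a(X)\right]r^i ,\qquad
f(\lambda,k)=\int_\lambda^k\frac{d\omega}{\omega}\,\gus(\omega),\\
\gus=\tfrac83a\,(1+\kappa a),\qquad
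\kappa=\tfrac29\left[(47+6\pi^2)C_A-5n_l\right].\nn
\end{gather}
Up to terms with a factor $h_0-E$ on the left or on the right, $r^iX^3r^i$
equals, in $d$ space dimensions \cite{Pineda11},
\begin{align}
\label{O}
{\cal O}={}&r^2\Delta^3+\frac1m\left[(3d-5)\Delta^2+4\Delta(\Delta+r\Delta')
+(\Delta+r\Delta')^2+4\Delta\,rV_0'\right]\nn\\
&+\frac{2}{m^2}\left[\{{\bf p}^2,\Delta\}+\nabla^2(V_0+\Delta)\right].
\end{align}
The ultrasoft poles of the potentials are removed by adding $Z{\cal O}$, with
${\cal O}$ kept in $d=3-2\epsilon$ dimensions and
\begin{equation}
\label{Z}
Z=C_F\left[\frac{4a}{3\epsilon}
+a^2\left(\frac{2\kappa}{3\epsilon}-\frac{2\beta_0}{3\epsilon^2}\right)\right].
\end{equation}
The potential at the scale $\lambda$ is then its value at $\lambda=k$ plus
$C_Ff(\lambda,k){\cal O}$. Denote by a dot the derivative with respect to
$\ln k$ at fixed $\lambda$. With the matching conditions of
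Refs.~\cite{Ham,Pineda11}, and with $\al=\al(k)$ and $f=f(\lambda,k)$, we
have\footnote{The term $-C_A^2\al\dot\al$ in $D_k$ comes from
$4\Delta(\Delta+r\Delta')$ in Eq.~(\ref{O}). It is absent from the
four-dimensional Eq.~(37) of Ref.~\cite{Pineda11}, but it is of NLL order once
the coupling runs. The third-order check given below depends on it.}
\begin{align}
\al_V&=\al(1+a_1a)-\tfrac18C_A^3\al^3f,\nn\\
D_k&=\al^2\left(C_A-\tfrac12C_F+b\,a\right)
-2f\left[(C_A^2+2C_AC_F)\al_V^2+(2C_AC_F-C_A^2)\al\dot\al\right],\nn\\
D_p&=\al_V(1-2C_Af),\qquad
D_\delta=4\al\,C(k)-4(C_A-2C_F)f\,\al_V,
\label{Ds}\\
b&=\tfrac{89}{9}C_A^2-\tfrac{34}{9}C_AC_F
-\left(\tfrac{49}{18}C_A-\tfrac49C_F\right)n_l .\nn
\end{align}
The $O(a^2)$ constant in $\al_V$ matters only for the pure Coulomb corrections,
which we will keep as a separate factor. Of these coefficients, only $D_\delta$
depends on $m$, through the function $C(k)$.

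We now extract $C(k)$ at two loops. In the notation of Ref.~\cite{MST}, its bare
two-loop coefficient is $C_{\{1,3,2,0\}}+S\,C_{\{2,3,2,0\}}$. The counterterm
$Z{\cal O}$ adds $(2C_F-C_A)(Z/C_F)\,\al_V/\al$ to $C$. It cancels the double
pole and the pole proportional to $\ln(k/\mu)$ in Eq.~(17) of Ref.~\cite{MST}.
It also cancels all the poles of the $1/m$ and momentum-dependent potentials,
Eqs.~(16) and (18) of that reference. For three colors, the only pole left is
\begin{equation}
\label{pole}
\frac{\pi^2a^2}{\epsilon}\left(\frac{122}{9}-\frac{176}{27}S\right).
\end{equation}
It is local, and it cancels against the divergences of potential loops. We
subtract it and set $\mu=k$. The finite part of $Z{\cal O}$ depends on $k$ only
through $\ln(\mu/k)$, so it then adds only a constant. The logarithms of $C$
are therefore those of Eqs.~(44) and (46) of Ref.~\cite{MST}, taken at $\mu=k$
and $n_h=1$. With $L=\ln(k^2/m^2)$ and the one-loop term of Ref.~\cite{Ham},
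\begin{equation}
\label{C}
C(k)=\frac S3+a\,(c_{10}+c_{11}L)+a^2\left(c_{22}L^2+c_{21}L+O(L^0)\right)+\cdots,
\end{equation}
where
\begin{align}
c_{10}={}&2C_A+2C_F-\tfrac{2}{15}
+S\left(\tfrac{22}{27}C_A-\tfrac23C_F-\tfrac{10}{27}n_l\right)+c_{\rm an},\nn\\
c_{11}={}&-\tfrac{17}{6}C_A-\tfrac13C_F+\tfrac76SC_A,\nn\\
c_{22}={}&-\tfrac{193}{18}C_A^2-\tfrac{11}{9}C_AC_F+\tfrac19(13C_A-2C_F)n_l
+\tfrac19S\,(38C_A^2-5C_An_l),\nn\\
c_{21}={}&\left(\tfrac{2\pi^2}{9}-\tfrac{32}{3}\right)C_A^2
+\left(\tfrac{26\pi^2}{9}-30\right)C_AC_F+2\pi^2C_F^2-\tfrac{17}{18}C_A\nn\\
&+\left(\tfrac{397}{54}C_A-\tfrac{100}{27}C_F\right)n_l
+S\Big[\left(\tfrac{256}{27}-\tfrac{4\pi^2}{9}\right)C_A^2
-\left(\tfrac{46}{9}+\tfrac{8\pi^2}{3}\right)C_AC_F\nn\\
&-\tfrac{4\pi^2}{3}C_F^2
-\left(\tfrac{82}{27}C_A-\tfrac{16}{9}C_F\right)n_l\Big]+2\beta_0c_{\rm an}.
\label{cs}
\end{align}
Here $c_{\rm an}=(2-S)(\ln2-1)$ is the real part of the two-gluon annihilation
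term, which is not included in Ref.~\cite{MST}. The corresponding singlet
four-quark operator has no soft anomalous dimension. Its contribution to
$D_\delta$ is thus proportional to $\al^2(m)$, and expanding this in $\al(k)$
gives the last term of $c_{21}$. Its imaginary part changes only the phase of
the current at our order. Three-gluon annihilation is $O(\al^3)$ without a
logarithm and does not contribute.

Let us next compute the effect of Eq.~(\ref{V}) on the wave function at the
origin, at first order in the relativistic corrections. Order by order, each
coefficient is a polynomial in $\ln k$. It can therefore be generated by
differentiating a power $k^{-\eta}$ at $\eta=0$, and it is enough to treat
powers. The exponents also regulate the short-distance singularities. The
Fourier transform turns $k^{-\eta}$ into $\tilde r^{\,\eta}[1+O(\eta^2)]$, with
$\tilde r=re^{\gamma_E}$. Each factor of $\eta$ is a logarithmic derivative and
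costs one order in the logarithmic counting, so $O(\eta^2)$ can be dropped in
the relativistic corrections. Hence
\begin{equation}
V=V_0-\frac{C_FD_k}{2mr^2}-\frac{C_F}{2m^2}\left\{{\bf p}^2,\frac{D_p}{r}\right\}
-\frac{C_F}{4m^2}\nabla^2\frac{D_\delta}{r},
\end{equation}
with all coefficients taken at $k=1/\tilde r$.

A perturbation $\{h_0-E,Y\}$ changes the Green function only by the action of
$Y$ at its end points. If $Y$ contains a potential, this action produces
noninteger powers of $r$, which vanish at $r=0$ by analytic continuation. If $Y$
is a constant, the Green function is multiplied by $1-2Y$. Substituting
${\bf p}^2=m(h_0-V_0)$, we may therefore replace
\begin{equation}
-\frac{{\bf p}^4}{4m^3}\to-\frac{(E-V_0)^2}{4m},\qquad
-\frac{C_F}{2m^2}\left\{{\bf p}^2,\frac{D_p}{r}\right\}
\to-\frac{C_FD_p\,(E-V_0)}{mr},
\end{equation}
provided we multiply the Green function by $1+E/(2m)$. For the delta potential
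we use an identity valid on the radial function $r\psi$ for any $\xi(r)$:
\begin{equation}
\label{comm}
\left[h_0,\ \xi\partial_r+\tfrac12\xi'\right]
=\{h_0-E,\xi'\}+\frac{\xi'''}{2m}+2\xi'(E-V_0)-\xi V_0'.
\end{equation}
For $D_\delta\propto r^\eta$, choose $\xi=C_FD_\delta/[2m(2-\eta)]$. Then
$\xi'''/(2m)$ equals the delta potential. The commutator and the anticommutator
act only at the end points, where they vanish. The delta potential is thus
equivalent to $\xi V_0'-2\xi'(E-V_0)$. The term $\xi'E$ is beyond NNLL
accuracy. Altogether, the perturbation becomes
\begin{gather}
\label{dh}
\delta h=\frac{g}{mr^2}-\frac{E^2}{4m}
-\frac{C_FE}{mr}\left(\frac\al2+D_p\right),\\
\label{g}
g=-\frac{C_F}{2}D_k-\frac{C_F^2}{4}\al_V^2-C_F^2\al_VD_p
+\frac{C_F^2}{4}\left(\al_VD_\delta+\dot\al D_\delta+\frac32\al\dot D_\delta\right).
\end{gather}

Consider the level $n$, and define $\nu_n=mC_F\al(\nu_n)/n$ and
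$E_n=-\nu_n^2/(4m)$. The last term of Eq.~(\ref{dh}) multiplies the Coulomb
coupling by $1+yE/m$, where $y=1/2+D_p/\al$. This changes $|\psi_n(0)|^2$ by the
fraction $3yE_n/m$. The energy dependence of $\delta h$ changes the residue of
the pole by the further fraction $2yE_n/m-E_n/(2m)$. Together with the factor
$1+E/(2m)$, the total is $5yE_n/m$.

A constant $g$ is equivalent to an angular momentum $l=g$. Expanding the
normalized Coulomb function with $n-1$ nodes in $l$, we find at small $r$
\begin{equation}
\delta\ln\psi_n(r)=g\left[\ln(\nu_n\tilde r)+\sigma_n-1\right],\qquad
\sigma_n=\sum_{j=1}^n\frac1j-\frac2n-1 .
\end{equation}
For $g\propto\tilde r^{\,\eta}$, the radial equation gives instead
$\psi(r)=\psi(0)\{1+g/[\eta(1+\eta)]\}$ near the origin. The two forms must
agree as $\eta\to0$. This fixes
\begin{equation}
\label{shift}
\delta\ln\psi_n(0)=g(\nu_n)\left[-\frac1\eta+\sigma_n+O(\eta)\right]
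\simeq-\int_{\nu_n}^\infty\frac{dk}{k}\,g(k)+\sigma_n\,g(\nu_n).
\end{equation}
The part $k>m$ of the integral is the same for all states and belongs to the
hard matching coefficient. Thus $g$ is the anomalous dimension generated by the
potentials.

We turn to the ultrasoft self-energy. We take $\lambda=m$, so that the region
$k\sim m$ contains no large logarithm. For a component
$\gus\propto\omega^{-u}$, the function $f(X,m)$ is proportional to
$(X^{-u}-m^{-u})/u$. We therefore need the shift $\delta(u)$ of $\ln\psi_n(0)$
caused by $C_Fr^iX^{3-u}r^i$, with static potentials whose coupling scales as
$k^{-\zeta}$.

At a large momentum $p$, this insertion is of relative order $p^2/m^2$. Each
static potential gives a factor $m\al/p$, and each power of the energy gives
$mE/p^2$. At least one potential is needed to transfer the large momentum. A
logarithmic divergence therefore requires exactly two potentials and no power
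of $E$. If only one of the two gluon vertices lies at large momentum, the
factor $p^2/m^2$ is absent and the subgraph converges. So there is a single
simple pole near $u=\zeta=0$:
\begin{equation}
\label{du}
\delta(u)=C_F\al^2(\nu_n)\left(\frac{\nu_n^2}{m}\right)^{-u}
\left[-\frac{P-\zeta R+u\varrho+\cdots}{2u+2\zeta}+\mbox{regular}\right].
\end{equation}
We choose the numerator so that at $u=0$ it agrees with Eqs.~(\ref{g}) and
(\ref{shift}) applied to ${\cal O}$. From the terms of Eq.~(\ref{Ds})
proportional to $f$, this gives
\begin{equation}
P=(C_A+C_F)(C_A+2C_F),\qquad R=-C_A^2-\tfrac12C_AC_F+5C_F^2 .
\end{equation}

To find the regular part at $u=0$, define ${\bf J}=\Delta\,{\bf r}-2i{\bf p}/m$,
so that $X{\bf r}={\bf r}(h_0-E)+{\bf J}$. A factor ${\bf r}$ next to the
current gives zero, and the insertion can be replaced by
${\bf J}^\dagger X^{1-u}{\bf J}$. At $u=0$ this differs from ${\cal O}$ by
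$\frac12\{h_0-E,{\bf J}^\dagger{\bf J}\}$ and by a commutator of the
form (\ref{comm}) with $\xi\propto r\Delta$. The only part free of potentials is
$Y=2{\bf p}^2/m^2$, which becomes $2E/m$ at the origin.

We now form $[\delta(u)-m^{-u}\delta(0)]/u$ and add the contribution of the
potentials at $\lambda=m$. The result has four parts.
\begin{enumerate}
\item Everything found above for the potentials holds with $\lambda=k^2/m$.
This is the correlation of scales of Ref.~\cite{LMR}.
\item The operator $Y$ adds $-4C_Ff(\nu_n^2/m,m)E_n/m$ to $\ln|\psi_n(0)|^2$.
This reproduces the known running of the $O(v^2)$ current \cite{HMST}.
\item The term $u\varrho$, together with the constant in Eq.~(\ref{Sigma}), adds
$U\al^2(k)\,a(k^2/m)$ to the anomalous dimension, where
$U=\frac83C_F\left[\varrho+\left(\frac56-\ln2\right)P\right]$.
\item The $O(u)$ term of the regular part is $O(\al^3)$ without a logarithm,
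which is beyond NNLL accuracy.
\end{enumerate}

It remains to compute $\varrho$. It is fixed by the residue of Eq.~(\ref{du}) on
the line $\zeta=-u$. The residue is a short-distance quantity, so we set $E=0$
and $m=1$, and we work to first order in $u$ and $\zeta$. For static potentials
proportional to $\al r^{\zeta-1}$, the regular solution $\psi_0=1+\cdots$ gives
\begin{gather}
{\bf J}\psi_0=\hat{\bf r}\left(j_1r^\zeta+j_2r^{1+2\zeta}+\cdots\right),\\
j_1=\al\left[\tfrac12C_A+C_F\left(1-\tfrac12\zeta\right)\right],\qquad
j_2=-\al^2C_F\left(\tfrac14C_A+\tfrac13C_F\right)+O(\zeta).\nn
\end{gather}
Since ${\bf J}\psi_0$ is already $O(\al)$, we need $X^N$, with $N=1-u$, only to
first order in the octet potential $V_o=V_0+\Delta$. The free part acts as
\begin{equation}
({\bf p}^2)^N\,\hat{\bf r}\,r^z
=\frac{4^N\,\Gamma(2+\frac z2)\,\Gamma(N+\frac{1-z}{2})}
{\Gamma(2+\frac z2-N)\,\Gamma(\frac{1-z}{2})}\;\hat{\bf r}\,r^{z-2N}.
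\end{equation}
The first-order part has the kernel
$\tilde V_o({\bf p}-{\bf q})(p^{2N}-q^{2N})/(p^2-q^2)$. At $\zeta=0$ it acts on
the transform of $\hat{\bf r}$, which is proportional to ${\bf q}/q^4$. The
result is proportional to $\hat{\bf p}\,p^{2N-4}I(N)$, where
\begin{equation}
I(N)=\frac1\pi\int_0^\infty\frac{dz}{z^2}\,\frac{1-z^{2N}}{1-z^2}
\left[\frac{1+z^2}{2z}\ln\left|\frac{1+z}{1-z}\right|-1\right].
\end{equation}
Folding the range onto $0<z<1$ gives $I(1)=\pi/4$ and
$I'(1)=\pi(\ln2-\frac12)$. Hence
\begin{gather}
X^{1-u}{\bf J}\psi_0=e^{2\gamma_Eu}\,\hat{\bf r}
\left(\phi_1r^{\zeta+2u-2}+\phi_2r^{2\zeta+2u-1}\right),\\
\phi_1=j_1(2-\zeta-4u),\qquad
\phi_2=\left(\tfrac12C_A-C_F\right)\al j_1(1-4u\ln2)-6\zeta j_2 .\nn
\end{gather}
On the line $\zeta=-u$, the exponential cancels when $r^{2\zeta}$ is expressed
through $\tilde r^{\,2\zeta}$, so we omit it.

The correction to the wave function obeys
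$\nabla^2\delta\psi=V_0\,\delta\psi+{\bf J}^\dagger X^{1-u}{\bf J}\psi_0$, with
${\bf J}^\dagger\cdot\hat{\bf r}\,\Phi=r\Delta\,\Phi+2\Phi'+4\Phi/r$. At
$O(\al)$ the solution is
$\delta\psi=-2\phi_1r^{\zeta+2u-1}/(1-\zeta-2u)$. At $O(\al^2)$ the right-hand
side is $r^{2\zeta+2u-2}$ times
\begin{equation}
\tfrac12C_A\al\phi_1+2(1+2\zeta+2u)\phi_2+\frac{2C_F\al\phi_1}{1-\zeta-2u}.
\end{equation}
This coefficient plays the role of $g$, and at $\zeta=-u$ it is the residue we
want. Dividing by $\al^2$, we obtain
\begin{equation}
P+u(R+\varrho)=P-u\left[\tfrac34C_A^2+\tfrac92C_AC_F+5C_F^2
+2\ln2\,(C_A^2-4C_F^2)\right].
\end{equation}
The term of order $u^0$ agrees with the value of $P$ found from ${\cal O}$. The
linear term gives
$\varrho=\frac14C_A^2-4C_AC_F-10C_F^2-2\ln2\,(C_A^2-4C_F^2)$, and so
\begin{equation}
\label{U}
U=C_F\left[\tfrac{26}{9}C_A^2-4C_AC_F-\tfrac{200}{9}C_F^2
-8\ln2\,(C_A^2+C_AC_F-2C_F^2)\right].
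\end{equation}

Finally, there are double insertions of the relativistic corrections and single
insertions of the $1/m^3$ and $1/m^4$ potentials. They start at $O(\al^4)$.
Their overall divergence gives $\al^4\ln\al$, which is beyond NNLL accuracy, so
only their subdivergences matter. Those that contain the current vertex
exponentiate Eq.~(\ref{shift}). The others renormalize the delta potential.
They cancel the pole (\ref{pole}), and their logarithm is already included in
$c_{21}$ by the choice $\mu=k$. Like any other term of $D_\delta$, it enters the
running of the current through Eq.~(\ref{g}).

The matching coefficient $B_s$ of the current therefore satisfies, with NNLL
accuracy, $k\,d\ln B_s/dk=\gamma(k)$, where
\begin{align}
\gamma(k)={}&-\frac{C_F}{2}\al^2\left(C_A-\frac{C_F}{2}+b\,a\right)
-\frac54C_F^2\al_V^2-4C_F^2(C_A-2C_F)\al^2a\nn\\
&+C_F^2\left[\left(\al_V+\frac52\dot\al\right)\al\,C+\frac32\al^2\dot C\right]\nn\\
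&+C_F\,f(k^2/m,k)\left(P\al_V^2+R\,\al\dot\al\right)+U\al^2a(k^2/m).
\label{RG}
\end{align}
Couplings without an argument are taken at $k$, and here
$\al_V=\al(1+a_1a)$. Expanding in $t=\ln(k/m)$, we write
\begin{equation}
\gamma=\al^2\left[\gamma_{00}+a\,(\gamma_{11}t+\gamma_{10})
+a^2\left(\gamma_{22}t^2+\gamma_{21}t+O(t^0)\right)+\cdots\right].
\end{equation}
The expansions needed are
\begin{equation}
f(k^2/m,k)=\tfrac83\left[-at+a^2(\beta_0t^2-\kappa t)\right],\qquad
a(k^2/m)=a\,(1-2\beta_0at),
\end{equation}
together with $\dot\al=-2\beta_0a\al$. They give
\begin{align}
\gamma_{00}={}&-C_F\left[\tfrac12C_A+C_F\left(1-\tfrac13S\right)\right],\nn\\
\gamma_{11}={}&-\tfrac83C_FP+2C_F^2c_{11},\qquad
\gamma_{22}=\tfrac83\beta_0C_FP+4C_F^2c_{22},\nn\\
\gamma_{10}={}&U-\tfrac12C_Fb+C_F^2\left[c_{10}+3c_{11}-\tfrac52a_1
+\tfrac13S(a_1-5\beta_0)-4(C_A-2C_F)\right],\nn\\
\gamma_{21}={}&-\tfrac83C_F\left[(\kappa+2a_1)P-2\beta_0R\right]-2\beta_0U\nn\\
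&+C_F^2\left[2c_{21}+12c_{22}+(2a_1-16\beta_0)c_{11}\right].
\label{gammas}
\end{align}
The last coefficient is the new one. Explicitly,
\begin{align}
\gamma_{21}={}&
-\left(\tfrac{2348}{27}+\tfrac{32\pi^2}{9}-\tfrac{176}{3}\ln2\right)C_A^3C_F
-\left(\tfrac{3305}{27}+\tfrac{92\pi^2}{9}-\tfrac{176}{3}\ln2\right)C_A^2C_F^2\nn\\
&+\left(\tfrac{998}{9}-\tfrac{4\pi^2}{3}-\tfrac{352}{3}\ln2\right)C_AC_F^3
+4\pi^2C_F^4-\tfrac{17}{9}C_AC_F^2+4\beta_0C_F^2c_{\rm an}\nn\\
&+n_lC_F\Big[\left(\tfrac{440}{27}-\tfrac{32}{3}\ln2\right)C_A^2
+\left(\tfrac{281}{9}-\tfrac{32}{3}\ln2\right)C_AC_F
-\left(\tfrac{1148}{27}-\tfrac{64}{3}\ln2\right)C_F^2\Big]\nn\\
&+SC_F^2\Big[\tfrac{83-8\pi^2}{9}C_A^2
-\left(\tfrac{92}{9}+\tfrac{16\pi^2}{3}\right)C_AC_F-\tfrac{8\pi^2}{3}C_F^2
-\tfrac{26C_A-32C_F}{9}\,n_l\Big].
\label{g21}
\end{align}
For three colors, $\gamma_{21}=-6666.8+154.23\,n_l$ for $s=1$ and
$\gamma_{21}=-5668.8+171.09\,n_l$ for $s=0$.

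We can now write the wave function at the origin. Let $\rho_n$ be the ratio of
$|\psi_n(0)|^2$ to its leading-order value $\nu_n^3/(8\pi)$, in the
$\overline{\rm MS}$ scheme with factorization scale $m$, as in
Ref.~\cite{KPSS}. From here on $\al=\al(\nu_n)$ and $a=\al/(4\pi)$. Collecting
the contributions above,
\begin{align}
\ln\rho_n={}&\ln\rho_n^C+\delta_0\,\al^2(m)
+2\int_m^{\nu_n}\frac{dk}{k}\,\gamma(k)+2\sigma_n\gamma(\nu_n)
-\frac{15C_F^2\al^2}{8n^2}\nn\\
&+\al^2\left[\left(\frac{5C_AC_F^2}{2n^2}-\frac{3C_A^3}{8}\right)
f(\nu_n^2/m,\nu_n)+\frac{C_F^3}{n^2}f(\nu_n^2/m,m)\right],
\label{rho}
\end{align}
up to terms of order $\al^{j+3}\ln^j\al$. The factor $\rho_n^C$ contains the
one- and two-loop corrections of the static potential, which have no large
logarithm at this scale. The $C_A^3$ term is three times the relative ultrasoft
shift of $\al_V$.

The constant $\delta_0$ converts our regularization to the $\overline{\rm MS}$
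scheme. The two differ by a state-independent series in $\al(m)$, which starts
at $O(\al^2)$ with the first divergence. The second-order result in Eq.~(5) of
Ref.~\cite{KPSS} fixes its first coefficient:
\begin{equation}
\delta_0=\tfrac14C_AC_F+\left(2-\tfrac19S\right)C_F^2 .
\end{equation}

Let $x=\ln(\nu_n/m)=\ln(C_F\al/n)$. To expand Eq.~(\ref{rho}) we use, with
$\tau=t-x$,
\begin{equation}
\al^2(k)=\al^2\left[1-4\beta_0a\tau+a^2(12\beta_0^2\tau^2-4\beta_1\tau)\right],
\qquad f(\nu_n^2/m,m)=-\tfrac{16}{3}ax+O(a^2x).
\end{equation}
The logarithmic terms are
\begin{equation}
\label{main}
\ln\rho_n\Big|_{\rm logs}=\al^2\left[2\gamma_{00}x+a\,(w_{32}x^2+w_{31}x)
+a^2\left(w_{43}x^3+w_{42}x^2+O(x)\right)\right]+O(\al^5),
\end{equation}
with
\begin{align}
w_{32}&=\gamma_{11}+4\beta_0\gamma_{00},\qquad
w_{43}=\tfrac23\gamma_{22}+2\beta_0\gamma_{11}+8\beta_0^2\gamma_{00},\nn\\
w_{31}&=2\gamma_{10}+2\sigma_n\gamma_{11}+4\beta_0\delta_0+C_A^3
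-\frac{20C_AC_F^2+16C_F^3}{3n^2},
\label{w31}
\end{align}
and
\begin{equation}
\label{w42}
\boxed{\;w_{42}=\gamma_{21}+6\beta_0\gamma_{10}+4\beta_1\gamma_{00}
+2\sigma_n\gamma_{22}+12\beta_0^2\delta_0
-\beta_0\left(C_A^3-\frac{20C_AC_F^2}{3n^2}\right).\;}
\end{equation}
Equations (\ref{g21}) and (\ref{w42}) are our main result.

The lower terms can be compared with the literature. The coefficient $w_{32}$
reproduces Refs.~\cite{KP,vNRQCD}. The coefficient $\gamma_{22}$, which we took
from the two-loop Hamiltonian, agrees with the expansion of the NLL solution of
Ref.~\cite{Pineda}.

The most demanding test is $w_{31}$, since no third-order result for the wave
function was used to derive it. Including the interference with $\rho_1^C$, the
coefficient of $\al^3x/\pi$ in $\rho_1$ is
$\frac14w_{31}+2\gamma_{00}[(1-\frac{\pi^2}{6})\beta_0+\frac34a_1]$. This equals
\begin{align}
&\beta_0\left[\left(\tfrac{\pi^2}{6}-\tfrac34\right)C_AC_F
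+\left(\tfrac{\pi^2}{3}-\tfrac{5+2\pi^2}{18}S\right)C_F^2\right]
-a_1\left[\tfrac34C_AC_F+\left(\tfrac94-\tfrac23S\right)C_F^2\right]\nn\\
&+\tfrac14C_A^3+\left(\tfrac{59}{36}-4\ln2\right)C_A^2C_F
+\left(\tfrac{143}{36}-4\ln2-\tfrac{19}{108}S\right)C_AC_F^2\nn\\
&+\left(-\tfrac{35}{18}+8\ln2-\tfrac13S\right)C_F^3
+\left(\tfrac12c_{\rm an}-\tfrac1{15}\right)C_F^2
+\left[\tfrac{49}{72}C_A+\left(\tfrac49-\tfrac{5}{27}S\right)C_F\right]C_Fn_l ,
\end{align}
which agrees with Eq.~(6) of Ref.~\cite{KPSS} in every color and spin
structure.\footnote{For $n>1$, our nonrelativistic corrections contain a term
$\frac43(1-1/n^2)C_F^3$ that does not appear in Eq.~(7) of Ref.~\cite{KPSS}. It
is required by the running of the $O(v^2)$ current \cite{HMST}; see also the
ultrasoft calculation of Ref.~\cite{BKP}.} This tests the derivative terms of
Eq.~(\ref{g}) and the constants $b$, $R$ and $U$, all of which enter $w_{42}$.
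The coefficient $c_{21}$ is taken from Ref.~\cite{MST} and is not tested by
this comparison. The spin-dependent part of Eq.~(\ref{w42}) should also follow
from the result of Ref.~\cite{PPSS}, but we have not made that comparison.

The decay widths of the vector and pseudoscalar states are
\begin{align}
\Gamma(n^3S_1\to e^+e^-)&=\frac{\al_{\rm em}^2Q^2\nu_n^3}{2m^2}\,
b_1^2(m)\,\rho_n\big|_{s=1}\left[1+O(E_n/m)\right],\nn\\
\Gamma(n^1S_0\to\gamma\gamma)&=\frac{3\al_{\rm em}^2Q^4\nu_n^3}{2m^2}\,
b_0^2(m)\,\rho_n\big|_{s=0}\left[1+O(E_n/m)\right],
\end{align}
where $Q$ is the quark charge. The $b_s(m)$ are the hard matching coefficients,
which are series in $\al(m)$ known to the required two loops \cite{hard}. The
$O(E_n/m)$ terms come from kinematics and from the tree-level derivative
current, and they contain no logarithm. So Eq.~(\ref{main}) determines both
widths through $O(\al^4\ln^2\al)$. For three colors and $n=1$, the fourth-order
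terms of $\ln\rho_1$ are:
\begin{center}
\begin{tabular}{c|cc}
 & $n_l=4$ & $n_l=5$\\ \hline
$s=1$ & $-\al^4(16.67\,x^3+98.27\,x^2)$ & $-\al^4(14.70\,x^3+90.06\,x^2)$\\
$s=0$ & $-\al^4(25.35\,x^3+78.51\,x^2)$ & $-\al^4(22.43\,x^3+71.21\,x^2)$
\end{tabular}
\end{center}
For spin-one toponium with $\al=0.14$, the $x^3$ term is $+0.027$ and the $x^2$
term is $-0.097$. Of the coefficient $-90.06$, only $+0.80$ comes from the
spin-independent part of $c_{21}$. That amounts to less than $0.1\%$ of the
rate. At this order, it supports the expectation of Ref.~\cite{HS13} that the
missing soft running is small.

We have not summed the whole NNLL series in QCD. Equation~(\ref{RG}) holds to
all orders, but the terms $\al^{j+2}\ln^j\al$ with $j\ge3$ need the NLL part of
$C(k)$ beyond two loops. This involves a two-loop anomalous dimension of
heavy-light operators that is left open in Ref.~\cite{AMP}, and a translation
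of the results of that paper to our basis.

In conclusion, reducing the relativistic corrections to a running $1/r^2$
potential gives the NNLL equation for the S-wave currents directly in four
dimensions. This equation reproduces the known $O(\als^3\ln\als)$ correction.
With the two-loop Hamiltonian, it yields the complete $O(\als^4\ln^2\als)$
correction to S-wave heavy-quarkonium creation and annihilation. In QED the
series terminates, and we give it in full in the Appendix.

\section*{Appendix: NNLL contributions to the positronium decay rates}

For positronium we set $C_F=T_F=1$ and $C_A=n_l=0$, so the coupling does not
run. The terms $-\frac2{15}$ and $c_{\rm an}$ in $c_{10}$ are proportional to
$T_F$ and must be doubled. One-photon annihilation adds
$S\al[1-44\al/(9\pi)]$ to $D_\delta$ \cite{Psdecay}. Equation~(\ref{RG})
becomes
\begin{equation}
\label{gQED}
\gamma=-\al^2+\frac\al4D_\delta+\mbox{const}\times\al^3 ,
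\end{equation}
where $D_\delta$ is taken at $\lambda=k^2/m$. Its leading-log value is
\begin{equation}
D_\delta^{\rm LL}=\frac73S\al-\frac{6\al^2}{\pi}\,t .
\end{equation}

The same coefficient shifts the S levels by $m\al^3D_\delta(\nu_n)/(8n^3)$.
No other coefficient runs at the order needed to produce the terms
$m\al^6\ln\al$, $m\al^7\ln^2\al$ and $m\al^8\ln^3\al$. These three terms, which
exhaust the series \cite{MS}, thus determine the NLL logarithms of $D_\delta$:
\begin{equation}
\label{DNLL}
\delta D_\delta=\left(1-\frac56S\right)\al^3t
-\left(\frac{184}{15}+14S\right)\frac{\al^4t^2}{4\pi}+\frac{3\al^5t^3}{\pi^2}.
\end{equation}
The middle term is the result of Refs.~\cite{MY,PK},
\begin{equation}
\delta E=-\left(\frac{499}{15}+7\,\boldsymbol\sigma\cdot\boldsymbol\sigma'\right)
\frac{m\al^7\ln^2\al}{32\pi n^3},\qquad
\boldsymbol\sigma\cdot\boldsymbol\sigma'=2S-3 .
\end{equation}

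The other two terms can be obtained from our formulas. A contact interaction is
a product of two currents, so a small change of $D_\delta$ runs with the
anomalous dimension $2\gamma$. By Eq.~(\ref{gQED}), the part of $dD_\delta/dt$
that depends on the contact coupling is
$\frac14\al D_\delta^2-2\al^2D_\delta$. Without annihilation, $c_{21}$ gives
$(1-\frac23S)\al^3t$. Raising the tree-level $D_\delta$ from $\frac43S\al$ to
$\frac73S\al$ adds $-\frac16S\al^3t$, which gives the first term of
Eq.~(\ref{DNLL}). The square of the logarithm in $D_\delta^{\rm LL}$ gives the
last term, by the argument used in Refs.~\cite{MS,Pineda}. The cross term
reproduces the coefficient $14S$, which is a check.

Inserting Eq.~(\ref{DNLL}) into $2\int\gamma\,dt$, we obtain for the ground
states, with $\ell=\ln\al$,
\begin{align}
\ln\frac{\Gamma}{\Gamma_0}={}&A\frac\al\pi+\mbox{const}\times\al^2
+\left(\frac76S-2\right)\al^2\ell-\frac{3}{2\pi}\al^3\ell^2
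+\frac{K}{\pi}\al^3\ell\nn\\
&+\left(\frac14-\frac{5}{24}S\right)\al^4\ell^2
-\left(\frac{23}{45}+\frac{7}{12}S\right)\frac{\al^5\ell^3}{\pi}
+\frac{3\al^6\ell^4}{8\pi^2},
\label{Ps}
\end{align}
up to terms of order $\al^{j+3}\ell^{\,j}$. Here $\Gamma_0$ is the lowest-order
rate. The one-loop constants are $A=\pi^2/4-5$ for parapositronium and
$A=-10.2866$ for orthopositronium \cite{Psdecay}. From Eq.~(\ref{w31}),
$K=w_{31}/4$ equals $-\frac{367}{90}+10\ln2$ and $-\frac{229}{30}+8\ln2$,
respectively. The first line of Eq.~(\ref{Ps}) thus agrees with
Refs.~\cite{Psdecay}. The second line completes the NNLL series, and we have
not found it in the literature.

After exponentiation, the coefficient of $\al^4\ln^2\al$ in $\Gamma/\Gamma_0$ is
\begin{equation}
\frac{15}{8}+\frac{15}{2\pi^2}\simeq2.635\quad\mbox{(para)},\qquad
-\frac19-\frac{3A}{2\pi^2}\simeq1.452\quad\mbox{(ortho)}.
\end{equation}
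These terms change the rates by the fractions $1.8\times10^{-7}$ and
$1.0\times10^{-7}$, far below the present experimental precision.

\end{document}
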